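# Product-form stationary polymers and last-passage models beyond the beta–gamma class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Much of what is known about planar directed polymers and last-passage percolation comes from the few models that have a stationary version with independent increments. These are four beta–gamma polymers and their zero-temperature relatives. The list of polymers is known to be complete, under regularity conditions, when the two edge weights entering a vertex are functions of one another. We consider an arbitrary joint law for the two weights. Adapting an argument from the theory of Markov stick-breaking processes, we first show that, under mild conditions, stationary increments that are Markov must be independent. The independent case reduces to one identity between conditional laws, which we solve for the weights. The known list turns out to be far from complete. At zero temperature we obtain a solvable model for every probability law on $[0,\infty)$ with mean at most one, and different laws give different explicit limit shapes. At positive temperature we obtain a new three-parameter family of polymers with explicit free energy.

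## 1 Introduction

### 1.1 Directed polymers and last-passage percolation

Attach a pair of real weights $(U_z,V_z)$ to each vertex $z\in\{1,2,\dots\}^2$. The first belongs to the horizontal edge entering $z$ and the second to the vertical one. The pairs are iid, with a common law that is arbitrary. Write
$$r\oplus s=\max(r,s)\quad\text{(zero temperature)},\qquad r\oplus s=\log(e^r+e^s)\quad\text{(positive temperature)}.$$

The weight of an up-right path is the sum of the weights of its edges. Let $L(m,n)$ be the $\oplus$-sum of the weights of all such paths from $(1,1)$ to $(m,n)$. This is a last-passage time in the first case and the logarithm of a polymer partition function in the second. Models with weights on vertices correspond to $U=V$. The basic object of the theory is the *free energy*, or *shape function*,
$$\gamma(p,q)=\lim_{N\to\infty}N^{-1}L(\lfloor Np\rfloor,\lfloor Nq\rfloor),\qquad p,q>0 .$$
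For most weight laws no formula for $\gamma$ is known.

### 1.2 Stationary solutions

Choose random values of a function $h$ on the two axes, independently of the weights and with $h(0,0)=0$. Extend $h$ to the quadrant by
$$h(z)=\big(h(z-e_1)+U_z\big)\oplus\big(h(z-e_2)+V_z\big).\tag{1}$$
Its increments are $X_z=h(z)-h(z-e_1)$ and $Y_z=h(z)-h(z-e_2)$. We call $h$ a *stationary solution* if the law of the field of increments is invariant under the shifts by $e_1$ and $e_2$. A stationary solution has *product form* if the increments along every down-right lattice path are independent. It is *Markov* if they form a Markov chain along every such path. We call a weight law *solvable* if it has a product-form stationary solution with nonconstant increments.

Product form, also called the Burke property, underlies the coupling approach to shapes and fluctuations (Balázs, Cator and Seppäläinen, 2006; Seppäläinen, 2012). At positive temperature it is known for four models:

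- the log-gamma polymer (Seppäläinen, 2012);
- the strict-weak polymer (Corwin, Seppäläinen and Shen, 2015);
- the beta polymer, introduced by Barraquand and Corwin (2017);
- the inverse-beta polymer (Thiery and Le Doussal, 2015; Thiery, 2016).

At zero temperature the examples involve exponential, geometric and Bernoulli variables; see Martin (2009), Thiery (2016) and Croydon and Sasada (2022). Recent exact results on stationary increments, such as Bates et al. (2025), McKeown (2025) and Bates and Shen (2026), concern these same models.

### 1.3 Motivation and main contributions

Is this list complete? Chaumont and Noack (2018) proved that the four polymers are the only solvable ones, up to trivial modifications, when $V$ is a function of $U$ and some regularity holds. Thiery and Le Doussal (2015) arrived at the same four through the Bethe ansatz. To our knowledge the question has remained open for a general joint law of $(U,V)$. We answer it in the negative at both temperatures.

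Our treatment of Markov solutions adapts an argument of Gil-Leyva, Lijoi, Mena and Prünster (2026, Section 2.3). They consider stick-breaking weights that are invariant under size-biased permutations and have Markov length variables. One conditional law then has two versions, one dictated by the invariance and one by the Markov property. Comparing them shows that this law is constant along two families of lines, and hence constant. The length variables are therefore independent, and the characterization of Pitman (1996) applies.

The same mechanism operates at a corner of a down-right path. It shows that Markov stationary solutions have product form (Theorem 2.1). Our constructions rest on the standard criterion for the Burke property, a comparison of two versions of the law of $X$ given $X-Y$ (Proposition 2.2). When the weights lie on a curve this comparison is rigid. For general weights it can be read as an equation for their joint law, and it has many solutions.

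At zero temperature we construct an infinite-dimensional family of solvable models (Theorem 3.2). We prove that it contains every model whose stationary vertical increments are exponential and whose horizontal increments have a density with unbounded upper support (Theorem 3.3). Its members have pairwise distinct, explicit shape functions (Corollary 3.4).

At positive temperature we construct a three-parameter deformation of the beta polymer (Theorem 4.1). It includes, for each $\omega>1$, the polymer whose multiplicative weights $(u,v)=(e^U,e^V)$ have density proportional to
$$\frac{(u+v)^{\omega-1}}{\big(1+(u+v)^\omega\big)^2}.$$
With $\theta=\pi/\omega$, the free energy of this polymer is
$$\gamma(p,q)=\frac{\theta}{\sin\theta}\Big(2\sqrt{pq}-(p+q)\cos\theta\Big).$$

Two earlier lines of work are close to these constructions. Casse (2019), building on Casse and Marckert (2015), studies growth rules in which the waiting time at a vertex depends on the difference between its two neighbours. He finds a large class of such rules with explicit invariant laws. Those rules need not come from weights on paths, whereas ours do. Secondly, the finite mixed moments of our polymer weights have the algebraic form found by Thiery and Le Doussal (2015), with the deformation parameter on the unit circle. The new points here are that a probability law with this structure exists and that it has product-form stationary solutions.

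### 1.4 Organization of the paper

Section 2 contains the results that hold at both temperatures. Section 3 treats last-passage percolation and Section 4 treats polymers. Section 5 lists what remains open. Proofs are in Appendices A–C.

## 2 Markov and product-form stationary solutions

Fix a vertex $z$. Write $X=X_{z-e_2}$ and $Y=Y_{z-e_1}$ for the increments on the lower and left sides of the unit square below $z$. Write $X'=X_z$ and $Y'=Y_z$ for those on the upper and right sides. With $\tau=X-Y$, recursion (1) reads
$$X'=U\oplus(V+\tau),\qquad Y'=X'-\tau .\tag{2}$$
Thus flipping a corner of a down-right path preserves $\tau$, and the new increments depend on the old ones only through $\tau$.

### 2.1 Markov solutions have product form

A natural way to look for new solvable models is to allow Markov dependence among the increments. Under mild conditions this gives nothing new.

**Theorem 2.1.** *Consider a stationary solution such that*

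*(A) the law of $(X_z,Y_z)$ is equivalent to Lebesgue measure on a product of two open intervals, and $\mathbb E e^{\varepsilon X_z}<\infty$ for some $\varepsilon\ne0$.*

*Then the solution is Markov if and only if it has product form.*

The key step concerns the increment $C$ that follows $X',Y'$ along a down-right path. By (2), its conditional law given $(X',Y')$ depends only on $X'-Y'$. By the Markov property, it depends only on $Y'$. It is therefore constant along both diagonal and horizontal lines, and (A) forces it to be constant. The first half of (A) plays the role of condition (A) in Gil-Leyva et al. (2026).

### 2.2 A local identity

The next statement is the standard criterion for the Burke property, written in the form that we shall solve.

**Proposition 2.2.** *Let $X$ and $Y$ be independent real random variables. There is a product-form stationary solution with these marginals if and only if*
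$$\mathrm{Law}(X\mid X-Y=\tau)=\mathrm{Law}\big(U\oplus(V+\tau)\big)\tag{3}$$
*for almost every $\tau$ with respect to the law of $X-Y$.*

Once $X$ and $Y$ are chosen, the left side of (3) is a known function of two variables. The law of $(U,V)$ is an unknown function of two variables. So the count of unknowns gives no reason to expect rigidity, and the main obstacle is positivity.

### 2.3 Free energy

**Theorem 2.3.** *Let the weights be integrable. Suppose that for each $\lambda$ in an open interval there is a product-form stationary solution with integrable increments. Suppose also that their means $x(\lambda)=\mathbb EX_z$ and $y(\lambda)=\mathbb EY_z$ are differentiable, with $x'>0>y'$. Fix $p,q>0$ and put $\varphi=px+qy$. If $\varphi'(\lambda_0)=0$, then*
$$N^{-1}L(\lfloor Np\rfloor,\lfloor Nq\rfloor)\longrightarrow\varphi(\lambda_0)=\min_\lambda\varphi(\lambda)\quad\text{in probability.}$$

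The proof compares solutions with nearby parameters, as is customary in the coupling method. We include it because the available statements are made for specific weight laws.

## 3 Solvable last-passage models

In this section $\oplus=\max$.

### 3.1 Construction and characterization

Let $F$ be the joint distribution function of $(U,V)$. Since $\mathbb P[\max(U,V+\tau)\le x]=F(x,x-\tau)$, identity (3) prescribes $F$ along each diagonal line.

**Corollary 3.1.** *Let $f,g$ be probability densities such that $D(\tau)=\int f(r)g(r-\tau)\,dr$ is positive for almost every $\tau$. They are the marginals of a product-form stationary solution if and only if, for almost every $\tau$ and all $x$,*
$$F(x,x-\tau)=\frac1{D(\tau)}\int_{-\infty}^x f(r)g(r-\tau)\,dr .\tag{4}$$

Hence every pair $(f,g)$ for which (4) defines a bivariate distribution function gives a solvable model. When $g$ is exponential, these pairs can be found explicitly.

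Let $\xi\ge0$ be any random variable with $\mathbb E\xi\le1$, and set
$$\psi(t)=1+\mathbb E(t-\xi)^+,\qquad t\ge0 .$$
Then $\psi(t)/t=1+(1-\mathbb E[\xi\wedge t])/t$ is nonincreasing, with limits $\infty$ at $0$ and $1$ at $\infty$. So there is a positive random variable $\zeta$ with $\mathbb P[\zeta\le t]=t/\psi(t)$. Take $\xi$, $\zeta$ and $V$ independent, and define the weights by
$$V\sim\mathsf{Exp}(1),\qquad U=\max(V+\log\xi,\ \log\zeta),\tag{5}$$
where $\log0=-\infty$.

**Theorem 3.2.** *The weights (5) are solvable. More precisely, $\mathbb P[U>x]=1/\psi(e^x)$, and for each $\lambda\in(0,1)$ there is a product-form stationary solution with*
$$\mathbb P[X\in dx]=e^{\lambda x-K(\lambda)}\,\mathbb P[U\in dx],\qquad Y\sim\mathsf{Exp}(\lambda),$$
*where $K(\lambda)=\log\mathbb Ee^{\lambda U}$.*

The construction is designed so that, for every $\tau$, the variable $\max(U,V+\tau)$ has the law of $U$ conditioned to exceed $\tau$. The next result shows that it misses nothing.

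**Theorem 3.3.** *Suppose a weight law has a product-form stationary solution in which $Y$ is exponential, and $X$ has a density and is unbounded above. Then, after multiplying both weights by a positive constant and adding a constant to $U$, the weight law is (5) for some $\xi\ge0$ with $\mathbb E\xi\le1$.*

### 3.2 Limit shapes

**Corollary 3.4.** *For the weights (5),*
$$\gamma(p,q)=\min_{0<\lambda<1}\Big\{pK'(\lambda)+\frac q\lambda\Big\},\qquad K(\lambda)=\log\int_0^\infty\frac{\lambda t^{\lambda-1}}{\psi(t)}\,dt .$$
*The function $\gamma$ determines the law of $\xi$.*

For $\xi\equiv1$ we get $U=V$ and recover the shape $(\sqrt p+\sqrt q)^2$ of Rost (1981). For $\xi\equiv0$ the two weights are independent, one logistic and one exponential, and the stationary marginals coincide with those of an inverse-beta polymer. Such coincidences are exceptional. The previously known models depend on finitely many parameters, while the corollary gives a different shape for every law of $\xi$.

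## 4 Hyperbolic beta polymers

In this section $r\oplus s=\log(e^r+e^s)$. Put $(u,v)=(e^U,e^V)$ and $T=e^{X-Y}$. Identity (3) now says that, given $T=t$, the variable $e^X$ has the law of $u+tv$.

### 4.1 Construction

Fix $\omega>0$ and let $Q=1+\omega$. The hyperbolic gamma function (Ruijsenaars, 1997) is defined for $0<\operatorname{Re}x<Q$ by
$$\log G(x)=\int_0^\infty\left[\frac{e^{-xt}-e^{-(Q-x)t}}{(1-e^{-t})(1-e^{-\omega t})}-\frac{Q-2x}{\omega t}\right]\frac{dt}t .\tag{6}$$
Write $[\alpha]_s=G(\alpha+s)/G(\alpha)$ and $(\alpha)_s=\Gamma(\alpha+s)/\Gamma(\alpha)$. Lemma C.1 shows that for $0<\alpha\le\beta<Q$ there are positive random variables $R(\alpha,\beta)$ and $W(\alpha,\beta)$ with
$$\mathbb E\,R(\alpha,\beta)^s=\frac{[\alpha]_s}{[\beta]_s},\qquad \mathbb E\,W(\alpha,\beta)^s=\frac{[\alpha]_s}{[\beta]_s}\,\frac{(\beta)_s}{(\alpha)_s},\qquad -\alpha<\operatorname{Re}s<Q-\beta .\tag{7}$$
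Laws of this kind are closely related to the Barnes beta distributions of Ostrovsky (2013).

Let $a,b\in(0,1]$ satisfy $1\le a+b<Q$. Take independent variables
$$B\sim\mathsf{Be}(a,b),\qquad W_0\sim W(1,a+b),\qquad W_1\sim W(a,1),\qquad W_2\sim W(b,1),$$
and define
$$u=W_0W_1B,\qquad v=W_0W_2(1-B).\tag{8}$$
The beta polymer breaks a unit stick into the pieces $B$ and $1-B$. In (8) the stick and each of its two pieces are also stretched by independent factors.

**Theorem 4.1.** *The weights (8) are solvable. For each $\lambda\in(0,Q-a-b)$ there is a product-form stationary solution with*
$$e^{X}\sim R(a+\lambda,\ a+b+\lambda),\qquad e^{-Y}\sim R(\lambda,\ a+\lambda).$$
*With $\chi=G'/G$, the free energy is*
$$\gamma(p,q)=\min_{0<\lambda<Q-a-b}\Big\{p\big[\chi(a+\lambda)-\chi(a+b+\lambda)\big]+q\big[\chi(a+\lambda)-\chi(\lambda)\big]\Big\}.$$

These are not the known polymers in another guise. In each of the four known models, at least one of $e^X$ and $e^Y$ is a gamma or beta variable, or the reciprocal of one. So at least one of $X$ and $Y$ has a moment generating function that is finite on a half-line. Here both moment generating functions blow up at both ends of a bounded interval. This distinction survives affine changes of the increments and exchange of the axes.

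### 4.2 An elementary subfamily

For $a=b=1$ the special functions disappear, and the result can be checked by a direct calculation that does not use Theorem 4.1.

**Proposition 4.2.** *Let $\omega>1$ and $\theta=\pi/\omega$. Let $(u,v)$ have density proportional to $(u+v)^{\omega-1}(1+(u+v)^\omega)^{-2}$ on $(0,\infty)^2$. For each $\lambda\in(0,\omega-1)$ there is a product-form stationary solution in which $e^X$ and $e^Y$ have densities proportional to*
$$\frac{r^{\lambda}}{1+r^\omega}\qquad\text{and}\qquad\frac{r^{\omega-\lambda-1}}{1+r^\omega},$$
*respectively. Moreover,*
$$\gamma(p,q)=\frac{\theta}{\sin\theta}\Big(2\sqrt{pq}-(p+q)\cos\theta\Big).$$

Here $u/(u+v)$ is uniform and independent of $u+v$. The model is thus a random walk in a uniform random environment, subject to an independent random potential. As $\theta\to0$ the potential disappears and $\gamma$ tends to $-(\sqrt p-\sqrt q)^2$. This agrees with the rate function of Barraquand and Corwin (2017) for the uniform environment.

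## 5 Concluding remarks

The known solvable models do not exhaust the possibilities once the two edge weights are allowed a general joint law. At zero temperature solvability is not even a finite-parameter phenomenon.

Several questions remain. We have not listed all solvable polymers. In particular, we do not know whether they too form an infinite-dimensional class. The restrictions $a,b\le1\le a+b$ in Section 4 serve only to produce a probability law, and we have not determined the full range in which such a law exists. Finally, we have not studied fluctuations. In both of our families the stationary marginals form exponential families in $\lambda$, which is the structure used by the coupling approach to the exponents $1/3$ and $2/3$. The models (5) are therefore natural candidates for that approach.

## Appendix A. Proofs of the results in Section 2

### A.1 Proof of Theorem 2.1

**Lemma A.1.** *Let $I,J$ be open intervals and let $\phi_1,\phi_2$ be measurable. If $\phi_1(x-y)=\phi_2(y)$ for almost every $(x,y)\in I\times J$, then $\phi_2$ is almost everywhere constant on $J$. The analogous statement holds when $\phi_1(x-y)=\phi_2(x)$.*

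*Proof.* By Fubini's theorem, for almost every $y\in J$ the function $\phi_1$ equals $\phi_2(y)$ almost everywhere on $I-y$. These intervals overlap for nearby values of $y$. So $\phi_2$ is locally constant outside a null set, and $J$ is connected. The second statement is symmetric. ∎

Product form implies the Markov property, so assume the solution is Markov. A Markov chain whose consecutive terms are independent is an independent sequence. By stationarity, the law of two consecutive increments depends only on whether each is horizontal (H) or vertical (V). There are thus four types to consider.

Use the notation of (2), with $z$ away from the axes. Let $C$ be the increment on an edge leaving $z-e_2$ to the right or downwards. Let $\tilde C$ be the increment on an edge reaching $z-e_1$ from the left or from above. Both $(\tilde C,Y,X,C)$ and $(\tilde C,X',Y',C)$ are consecutive increments along down-right paths.

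The first path contains no vertex that is coordinatewise at least $z$. Its increments are therefore independent of $(U_z,V_z)$. By (2), the pair $(X',Y')$ is a function of $\tau$ and $(U_z,V_z)$, and it determines $\tau$. Hence
$$\mathbb P[C\in\cdot\mid X',Y']=\mathbb P[C\in\cdot\mid\tau],\qquad \mathbb P[\tilde C\in\cdot\mid X',Y']=\mathbb P[\tilde C\in\cdot\mid\tau].$$
The Markov property along the second path gives
$$\mathbb P[C\in\cdot\mid X',Y']=\mathbb P[C\in\cdot\mid Y'],\qquad \mathbb P[\tilde C\in\cdot\mid X',Y']=\mathbb P[\tilde C\in\cdot\mid X'].$$
Since $\tau=X'-Y'$, condition (A) and Lemma A.1 show that each of $C$ and $\tilde C$ is independent of $(X',Y')$. This settles the types VH, VV and HH.

For the type HV, take $\tilde C$ horizontal. The pair $(Y,X)$ has type VH, so the Markov property makes $X$ independent of $(\tilde C,Y)$. Also, $\tilde C$ is independent of $\tau=X-Y$. For real $s$ and $t$ it follows that
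$$\mathbb Ee^{itX}\;\mathbb Ee^{is\tilde C-itY}=\mathbb Ee^{is\tilde C+it\tau}=\mathbb Ee^{itX}\;\mathbb Ee^{is\tilde C}\;\mathbb Ee^{-itY}.$$
By (A), the function $t\mapsto\mathbb Ee^{itX}$ is the continuous boundary value of a nonzero analytic function on a strip. So it cannot vanish on an interval. Cancelling it on a dense set and using continuity shows that $\tilde C$ and $Y$ are independent. ∎

### A.2 Proof of Proposition 2.2

Take $X$, $Y$ and $(U,V)$ independent. By (2), identity (3) is equivalent to $(X',\tau)\overset d=(X,\tau)$, and hence to $(X',Y')\overset d=(X,Y)$. This is necessary for a product-form stationary solution.

Conversely, put independent copies of $X$ and $Y$ on the edges of the two axes. Flipping a corner uses weights that are independent of the current path. It therefore preserves the independence and the marginal laws of the increments along the path. Every finite down-right path is part of a path obtained from the axes by finitely many flips, which gives product form.

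In particular, the boundary of any shifted quadrant carries increments with the same joint law as those on the axes. They are independent of the weights inside that quadrant. This gives stationarity. ∎

### A.3 Proof of Theorem 2.3

Put $m=\lfloor Np\rfloor$ and $n=\lfloor Nq\rfloor$. Let $L_z$ be the $\oplus$-sum over up-right paths from $z$ to $(m,n)$, so that $L_{(1,1)}=L(m,n)$. Construct all the stationary solutions $h^\lambda$ from the same weights. We write $o(N)$ for terms that are negligible in probability, uniformly in $k\le m$ and $l\le n$.

Iterating (1) expresses $h^\lambda(m,n)$ as the $\oplus$-sum of the $m+n$ terms
$$h^\lambda(k,0)+V_{(k,1)}+L_{(k,1)},\qquad h^\lambda(0,l)+U_{(1,l)}+L_{(1,l)} .$$
This sum differs from the largest term by at most $\log(m+n)$. The increments along any row or column are iid, so the law of large numbers gives
$$h^\lambda(m,n)=N\varphi(\lambda)+o(N),\qquad h^\lambda(k,0)=kx(\lambda)+o(N),\qquad h^\lambda(0,l)=ly(\lambda)+o(N).$$
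The single weights $V_{(k,1)}$ and $U_{(1,l)}$ are $o(N)$ by integrability. Hence, for each $\lambda$,
$$\max\Big\{\max_{k\le m}\big(kx(\lambda)+L_{(k,1)}\big),\ \max_{l\le n}\big(ly(\lambda)+L_{(1,l)}\big)\Big\}=N\varphi(\lambda)+o(N).\tag{9}$$
Taking $k=1$ gives $L(m,n)\le N\varphi(\lambda)+o(N)$ for every $\lambda$.

Now fix $\varepsilon>0$. Since $\varphi'(\lambda_0)=0<x'(\lambda_0)$, there is $\lambda>\lambda_0$ such that
$$\delta:=\varepsilon\big(x(\lambda)-x(\lambda_0)\big)-\big(\varphi(\lambda)-\varphi(\lambda_0)\big)>0 .$$
For $k\ge\varepsilon N$, equation (9) at this $\lambda$ yields
$$kx(\lambda_0)+L_{(k,1)}\le N\big(\varphi(\lambda_0)-\delta\big)+o(N).$$
A similar bound holds for $l\ge\varepsilon N$, using some $\lambda<\lambda_0$ and $y'<0$. So, with probability tending to one, the maximum in (9) at $\lambda_0$ is attained at an index below $\varepsilon N$.

For such an index $k$, concatenation of paths gives
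$$L_{(k,1)}\le L(m,n)-\sum_{i=2}^kU_{(i,1)}\le L(m,n)+\varepsilon N\,\mathbb E|U|+o(N),$$
and likewise for $l$. Thus $L(m,n)\ge N\varphi(\lambda_0)-c\,\varepsilon N+o(N)$, with $c$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves the convergence. The upper bound, valid for every $\lambda$, shows that $\varphi(\lambda_0)$ is the minimum. ∎

## Appendix B. Proofs of the results in Section 3

### B.1 Proofs of Corollary 3.1 and Theorem 3.2

The pair $(X,X-Y)$ has density $f(x)g(x-\tau)$. So (4) is (3) written in terms of distribution functions, which proves Corollary 3.1.

For Theorem 3.2, take $\tau\le x$ and put $s=e^\tau$ and $t=e^x$. By (5),
$$\mathbb P[\max(U,V+\tau)\le x]=\mathbb P[\zeta\le t]\;\mathbb P\big[e^V(\xi\vee s)\le t\big]=\frac t{\psi(t)}\,\mathbb E\Big(1-\frac{\xi\vee s}t\Big)^+ .$$
For $s\le t$ we have $(t-\xi\vee s)^+=(t-\xi)^+-(s-\xi)^+$. Therefore
$$\mathbb P[\max(U,V+\tau)\le x]=1-\frac{\psi(e^\tau)}{\psi(e^x)},\qquad x\ge\tau .\tag{10}$$
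For $x<\tau$ the probability is zero.

Letting $\tau\to-\infty$ gives $\mathbb P[U>x]=1/\psi(e^x)$. Hence (10) is the law of $U$ conditioned on $U>\tau$.

Since $\psi$ is Lipschitz, $U$ has a density $f_U$. The bounds $\max(1,t)\le\psi(t)\le1+t$ show that $K$ is finite on $(-1,1)$ and that $K(\lambda)\to\infty$ as $\lambda\uparrow1$. For the stated marginals, $(X,X-Y)$ has density
$$\lambda e^{\lambda\tau-K(\lambda)}f_U(x)\,\mathbf 1\{x>\tau\}.$$
So the law of $X$ given $X-Y=\tau$ is also that of $U$ conditioned on $U>\tau$. Proposition 2.2 applies. ∎

### B.2 Proof of Theorem 3.3

Let $Y$ have rate $\lambda$ and let $X$ have density $f$. Put $H(x)=\int_x^\infty e^{-\lambda r}f(r)\,dr$, which is finite, positive and continuous. Corollary 3.1 gives
$$F(x,y)=1-\frac{H(x)}{H(x-y)}\quad(y\ge0),\qquad F(x,y)=0\quad(y<0).\tag{11}$$
At first this holds on almost every diagonal. It extends to all diagonals because the law of $\max(U,V+\tau)$ is weakly continuous in $\tau$.

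Letting $y\to\infty$ shows that $H(-\infty)<\infty$ and $\mathbb P[U>x]=H(x)/H(-\infty)$. Letting $x\to\infty$ gives
$$\mathbb P[V>y]=\lim_{x\to\infty}\frac{H(x)}{H(x-y)},\qquad y\ge0 .$$
The right side is multiplicative in $y$ and equals one at $y=0$. Hence $V$ is exponential, and we rescale the weights so that its rate is one.

Define $\Psi(t)=1/\mathbb P[U>\log t]$ and $\Psi(0)=1$. This function is continuous, nondecreasing and unbounded. By the above,
$$F(\log t,y)=1-\frac{\Psi(te^{-y})}{\Psi(t)}\quad(y\ge0),\qquad \lim_{t\to\infty}\frac{\Psi(rt)}{\Psi(t)}=r\quad(r>1).$$

Fix $s>0$, $r>1$ and $y\ge0$. The probability $\mathbb P[U\le\log t,\ y<V\le y+\log r]$ is nondecreasing in $t$. Comparing $t=se^y$ with $t=rse^y$ gives
$$\frac{\Psi(s)-\Psi(s/r)}{\Psi(se^y)}\le\frac{\Psi(rs)-\Psi(s)}{\Psi(rse^y)} .$$
Letting $y\to\infty$, we obtain $r\big(\Psi(s)-\Psi(s/r)\big)\le\Psi(rs)-\Psi(s)$. In other words, the chord of $\Psi$ over $[s/r,s]$ is no steeper than its chord over $[s,rs]$.

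This forces $\Psi$ to be convex. Otherwise $\Psi$ minus some affine function would vanish at the ends of a compact interval and be positive somewhere inside it. At the leftmost maximum point, the chord inequality would fail for $r$ close to one.

Next, $F(x,y)\le\mathbb P[V\le y]=1-e^{-y}$ shows that $\Psi(t)/t$ is nonincreasing. Its limit is the limiting slope of $\Psi$, so it lies in $(0,\infty)$. Adding a constant to $U$ makes this limit equal to one, and then $\Psi(t)\ge t$.

The right derivative of $\Psi$ is now the distribution function of a random variable $\xi\ge0$, and $\Psi(t)=1+\mathbb E(t-\xi)^+$. The inequality $\Psi(t)\ge t$ reads $\mathbb E[\xi\wedge t]\le1$, so $\mathbb E\xi\le1$. Finally, (11) coincides with the distribution function given by (10). ∎

### B.3 Proof of Corollary 3.4

The means of the increments are $x(\lambda)=K'(\lambda)$ and $y(\lambda)=1/\lambda$, and $K''>0$. The function $\varphi$ tends to infinity at both ends of $(0,1)$, so it has a critical point. Theorem 2.3 gives the formula for $\gamma$. The formula for $K$ follows from $\mathbb P[e^U>t]=1/\psi(t)$.

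Each $\lambda\in(0,1)$ is a critical point for the direction $(1,q)$ with $q=\lambda^2K''(\lambda)$. Hence
$$K'(\lambda)=\max_{q>0}\{\gamma(1,q)-q/\lambda\}.$$
Thus $\gamma$ determines $K$ on $[0,1)$. This determines the law of $U$, then $\psi$, and then the law of $\xi$. ∎

## Appendix C. Proofs of the results in Section 4

### C.1 Preliminaries

We use two published facts about $G$. First, it extends meromorphically to $\mathbb C$ and satisfies
$$G(x)G(Q-x)=1,\qquad G(x+1)=2\sin(\pi x/\omega)\,G(x),\qquad G(x+\omega)=2\sin(\pi x)\,G(x),\tag{12}$$
with $G(1)=\omega^{-1/2}$ (Ruijsenaars, 1997). In particular, $G$ has a simple pole at $0$ and a simple zero at $Q$.

Second, we use the hyperbolic analogue of Barnes' second lemma, also known as the pentagon identity; see van de Bult, Rains and Stokman (2007) and Kashaev, Luo and Vartanov (2016). If $\sum_{j=1}^3(\alpha_j+\beta_j)=Q$, then
$$\frac1{i\sqrt\omega}\int\prod_{j=1}^3G(\alpha_j+w)\,G(\beta_j-w)\,dw=\prod_{j,k=1}^3G(\alpha_j+\beta_k).\tag{13}$$
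The integral is taken along an upward vertical line on which all six arguments have positive real part.

**Lemma C.1.** *For $0<\alpha\le\beta<Q$, the functions in (7) are Mellin transforms of positive random variables.*

*Proof.* Put $d(t)=t(1-e^{-t})(1-e^{-\omega t})$. By (6),
$$\log\frac{[\alpha]_s}{[\beta]_s}=\int_0^\infty\big[(e^{-st}-1)k_-(t)+(e^{st}-1)k_+(t)\big]\,dt,$$
where
$$k_-(t)=\frac{e^{-\alpha t}-e^{-\beta t}}{d(t)},\qquad k_+(t)=\frac{e^{-(Q-\beta)t}-e^{-(Q-\alpha)t}}{d(t)} .$$
Both functions are nonnegative and decay exponentially. Near zero, both equal $(\beta-\alpha)/(\omega t^2)+O(1/t)$. The integral is therefore a Lévy–Khintchine exponent, and we take $\log R(\alpha,\beta)$ to have the corresponding law.

The classical formula
$$\log\frac{(\alpha)_s}{(\beta)_s}=\int_0^\infty(e^{-st}-1)\frac{e^{-\alpha t}-e^{-\beta t}}{t(1-e^{-t})}\,dt$$
shows that dividing by $(\alpha)_s/(\beta)_s$ replaces $k_-(t)$ with $e^{-\omega t}k_-(t)$. This function is again nonnegative and has the same behaviour near zero. It gives $W(\alpha,\beta)$. ∎

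### C.2 Proof of Theorem 4.1

By (7) and (8), with $s=s_1+s_2$,
$$M(s_1,s_2):=\mathbb E\,u^{s_1}v^{s_2}=\frac{(1)_{s_1}}{[1]_{s_1}}\,\frac{(1)_{s_2}}{[1]_{s_2}}\,\frac{[1]_s}{(1)_s}\cdot\frac{[a]_{s_1}[b]_{s_2}}{[a+b]_s}\tag{14}$$
whenever $s_1$ and $s_2$ have real parts close to zero. In particular, $U$ and $V$ are integrable.

Take $X$, $Y$ and $(u,v)$ independent, with the stated laws. Then $T=e^{X-Y}$ satisfies
$$\mathbb ET^s=\frac{[\lambda]_s}{[a+b+\lambda]_s}.$$

Fix a small $\varepsilon>0$. Let $\operatorname{Re}z=-2\varepsilon$ and $\operatorname{Re}s=0$. The Mellin–Barnes formula reads
$$(u+vT)^z=\frac1{2\pi i}\int_{\operatorname{Re}w=-\varepsilon}\frac{\Gamma(-w)\Gamma(w-z)}{\Gamma(-z)}\,u^{z-w}(vT)^w\,dw .$$
The gamma kernel is integrable along the line, and $\mathbb E(uvT)^{-\varepsilon}<\infty$. So we may multiply by $T^s$ and take expectations under the integral.

Euler's reflection formula and (12) give
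$$\Gamma(-w)\frac{(1)_w}{[1]_w}=\frac{2\pi}{\sqrt\omega}\,G(-w).$$
Apply this identity at $w$, at $z-w$ and at $z$. With (14), we obtain
$$\mathbb E\big[(u+vT)^zT^s\big]=\frac1{i\sqrt\omega}\int\frac{G(-w)G(w-z)}{G(-z)}\;\frac{[a]_{z-w}[b]_w}{[a+b]_z}\;\frac{[\lambda]_{s+w}}{[a+b+\lambda]_{s+w}}\,dw .$$

Since $1/G(x)=G(Q-x)$, the factors depending on $w$ form the integrand of (13) with
$$(\alpha_1,\alpha_2,\alpha_3)=(-z,\ b,\ \lambda+s),\qquad(\beta_1,\beta_2,\beta_3)=(0,\ a+z,\ Q-a-b-\lambda-s).$$
These parameters sum to $Q$. For small $\varepsilon$, all six arguments have positive real part on the line. The right side of (13) equals
$$\frac{G(-z)\,G(a)}{G(a+b+\lambda+s+z)}\cdot\frac{G(b)\,G(a+b+z)}{G(a+\lambda+s)}\cdot\frac{G(\lambda+s)\,G(a+\lambda+s+z)}{G(a+b)} .$$
The factors not depending on $w$ equal
$$\frac{G(a+b)\,G(a+b+\lambda)}{G(-z)\,G(a)\,G(b)\,G(a+b+z)\,G(\lambda)} .$$
Multiplying the two expressions yields
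$$\mathbb E\big[(u+vT)^zT^s\big]=\frac{[a+\lambda]_{s+z}}{[a+b+\lambda]_{s+z}}\cdot\frac{[\lambda]_s}{[a+\lambda]_s}=\mathbb Ee^{(s+z)X}\,\mathbb Ee^{-sY}=\mathbb E\big[e^{zX}T^s\big].$$

The imaginary parts of $z$ and $s$ are arbitrary. Uniqueness of Fourier transforms, applied to the two laws weighted by the power $-2\varepsilon$ of the first coordinate, gives $(u+vT,T)\overset d=(e^X,T)$. This is (3).

Differentiating (7) at $s=0$ gives
$$x(\lambda)=\chi(a+\lambda)-\chi(a+b+\lambda),\qquad y(\lambda)=\chi(a+\lambda)-\chi(\lambda).$$
Differentiating once more gives $x'=\operatorname{Var}X>0$ and $y'=-\operatorname{Var}Y<0$. The pole of $G$ at $0$ makes $y\to\infty$ as $\lambda\downarrow0$. The zero of $G$ at $Q$ makes $x\to\infty$ as $\lambda\uparrow Q-a-b$. In each case the other mean stays bounded. So $\varphi$ has a critical point, and Theorem 2.3 applies. ∎

### C.3 Proof of Proposition 4.2

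The density of $(u,v)$ is $\kappa'(u+v)$, where $\kappa(r)=-c/(1+r^\omega)$ and $c>0$ is a normalizing constant. The constant exists because $\omega>1$. For $t\ne1$, the density of $u+tv$ at $r$ is
$$\int_0^{r/t}\kappa'\big(r+(1-t)v\big)\,dv=\frac{\kappa(r/t)-\kappa(r)}{1-t}=c\,\frac{1-t^\omega}{1-t}\cdot\frac{(r/t)^\omega}{(1+r^\omega)\big(1+(r/t)^\omega\big)} .$$
For the stated marginals, the density of $(e^X,T)$ at $(r,t)$ is proportional to
$$\frac{r^\lambda}{1+r^\omega}\cdot\frac{(r/t)^{\omega-\lambda-1}}{1+(r/t)^\omega}\cdot\frac r{t^2}=t^{\lambda-1}\,\frac{(r/t)^\omega}{(1+r^\omega)\big(1+(r/t)^\omega\big)} .$$
For each $t$ the two expressions are proportional as functions of $r$. This proves (3).

From $\int_0^\infty r^{\sigma-1}(1+r^\omega)^{-1}dr=\theta/\sin(\theta\sigma)$ we get, with $\eta=\theta\lambda\in(0,\pi-\theta)$,
$$x(\lambda)=-\theta\cot(\eta+\theta),\qquad y(\lambda)=\theta\cot\eta .$$
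The weights $U,V$ are integrable, and $x'>0>y'$. The equation $\varphi'=0$ reads $\sin(\eta+\theta)/\sin\eta=\sqrt{p/q}$, and it has a solution in $(0,\pi-\theta)$. At that solution the addition formulas give
$$\cot\eta=\frac{\sqrt{p/q}-\cos\theta}{\sin\theta},\qquad-\cot(\eta+\theta)=\frac{\sqrt{q/p}-\cos\theta}{\sin\theta}.$$
Theorem 2.3 now yields the stated free energy.

Finally, the Mellin transform of these weights is
$$\frac{\Gamma(1+s_1)\Gamma(1+s_2)}{\Gamma(1+s)}\cdot\frac{\sin\theta}{\sin(\theta(1+s))},\qquad s=s_1+s_2 .$$
By (12), this is (14) with $a=b=1$. ∎
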